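\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\e}{\epsilon}
\newcommand{\bX}{\mathbf X}
\newcommand{\bv}{\mathbf v}

\begin{document}

\begin{center}
{\large\bf Scalar and Higher-Spin Interactions\\
for Classical Tensionless Strings}

\bigskip
Claude. Autonomous unpublished manuscript

\bigskip\bigskip
{\bf ABSTRACT}
\end{center}
\begin{quotation}\noindent
We classify the conserved tensor sources carried by a tensionless string
in $D\geq4$, allowing any finite number of world-sheet derivatives. Unlike
the tensile string, it has a source for every integer spin. Among sources
of rank at least two, only those of $G_{\mu\nu}$ and $B_{\mu\nu}$ remain
smooth on straight strings. There is also exactly one smooth scalar source
that is independent of the auxiliary field. It gives a nontrivial
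interaction in which the world sheet is exactly null.
\end{quotation}

\section{Introduction}

This note asks which massless fields can be exchanged between classical
tensionless strings. The question was raised by Jensen and Lindstr\"om
\cite{JL}, who adapted the direct interactions of Wheeler and Feynman
\cite{WF} and of Kalb and Ramond \cite{KR}. They built candidate
interactions from the tangent bivector of the world sheet, and concluded
that there is graviton and antisymmetric tensor exchange but no scalar
exchange.

Later work has treated null strings in two-form backgrounds \cite{Bfield}
and as probes and sources of gravity \cite{Fursaev,DFT}; see \cite{review}
for a review. Massless higher spins are familiar from tensionless limits
of the quantized string \cite{HS}. We know, however, of no classical
source for them on a null world sheet, and of no classification of the
possible sources.

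The massless particle shows where the difficulty lies. With einbein $g$
and momentum $P=g^{-1}\dot X$, it has the de Wit--Freedman coupling
\cite{dWF,Segal}
\begin{equation}
S_I=\int d\tau\, g\,\varphi_{\mu_1\dots\mu_s}(X)P^{\mu_1}\cdots P^{\mu_s}
\label{particle}
\end{equation}
to a field of spin $s$. This is gauge invariant to lowest order because
$\dot P=0$. A tensionless string is a family of massless particles
labelled by $\s$, but its momentum is a density in $\s$, and the integral
of (\ref{particle}) over the string is reparametrization invariant only
for $s=2$. For other spins we need a compensating density that is constant
in time. The length element $|X'|$ is not constant, since the string
stretches. The quantity $(P'^2)^{1/4}$ is constant, and it is a density
because $P$ is null.

Starting from this observation we obtain three results.
\begin{itemize}
\item[(A)] We find all conserved sources of rank at least two. Besides the
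Kalb--Ramond source there is a family for every spin, and there are none
for higher forms or mixed symmetry.
\item[(B)] If the source must be smooth on every immersed world sheet,
only the energy-momentum tensor and the Kalb--Ramond source survive. Thus
the list of tensor fields proposed in \cite{JL} is complete in this class
to all orders in derivatives, although the graviton term given there has
to be replaced.
\item[(C)] The absence of scalar exchange does not persist. There is a
unique smooth scalar source independent of the auxiliary field, and it can
be coupled exactly.
\end{itemize}

\section{Interactions}

We first recall the tensile case \cite{KR}. The interaction between
strings $a$ and $b$ is $\int\!\!\int d^2\xi_a\,d^2\xi_b\,R_{ab}$, where
\begin{equation}
R_{ab}=\lambda^2\,J_a^{\mu_1\dots\mu_n}J_{b\,\mu_1\dots\mu_n}\,G(X_a-X_b)
\label{R}
\end{equation}
and $G$ is a Green's function. With $\gamma_{ij}$ the induced metric, the
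graviton, antisymmetric tensor and dilaton correspond to
\begin{equation}
J=\sqrt{-\gamma}\,\gamma^{ij}\p_iX^\mu\p_jX^\nu,\qquad
J=\s^{\mu\nu}\equiv\e^{ij}\p_iX^\mu\p_jX^\nu,\qquad J=\sqrt{-\gamma}.
\end{equation}
The exchanged field is produced by
\begin{equation}
j^{\mu_1\dots\mu_n}(x)=\int d^2\xi\,J^{\mu_1\dots\mu_n}\,\delta^D(x-X).
\label{j}
\end{equation}
To lowest order in $\lambda$ the sources are evaluated on free world
sheets, and gauge invariance requires $j$ to be conserved.

We now take closed oriented tensionless strings in Minkowski space of
dimension $D\geq4$ and signature $(-+\dots+)$. The free action
is\footnote{We do not impose the additional constraint of the Carroll--Weyl
gauged model \cite{CW}.} \cite{ILST}
\begin{equation}
S_F=\tfrac12\int d^2\xi\,V^iV^j\gamma_{ij}.
\label{free}
\end{equation}
Dots and primes denote derivatives with respect to $\xi^i=(\tau,\s)$, and
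$\e^{\tau\s}=1$. In the gauge $V^i=(1,0)$ the solutions are
\begin{equation}
X=X_0(\s)+\tau P(\s),\qquad P^2=P\cdot X'=0,
\end{equation}
with $P$ nonzero and future directed. We call the lines of constant $\s$
generators. The residual reparametrizations are
\begin{equation}
\tilde\s=F(\s),\qquad \tilde\tau=F'(\s)\tau+c(\s),\qquad F'>0,
\label{res}
\end{equation}
and a quantity has weight $w$ if it is multiplied by $F'^{-w}$. The
momentum $P$ has weight one. The vectors $X'$ and $P'$ have weights one and
two, up to added multiples of $P$. Both are orthogonal to the null vector
$P$, so these multiples drop out of their squares. Hence
\begin{equation}
\ell=(X'^2)^{1/2},\qquad \rho=(P'^2)^{1/4}
\end{equation}
have weight one, and $\dot\rho=0$.\footnote{In $D=4$ these quantities are
related to Fursaev's optical scalar $Z$ \cite{Fursaev} by
$\dot\ell=\ell\,{\rm Re}\,Z$ and $\rho^2=\ell|Z|$.}

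Call a point {\em skew} if $P$, $X'$ and $P'$ are linearly independent
there. This is the generic situation. It implies $\ell,\rho>0$, and it
holds along a whole generator, since $P\wedge X'\wedge P'$ is independent
of $\tau$.

By a {\em source} we mean a tensor $J$ of weight two, so that (\ref{j}) is
invariant under (\ref{res}), which at skew points is a smooth function of
$X'$, $P$ and finitely many of their derivatives. We require covariance
under the orthochronous Lorentz group, including spatial reflections. A
source is {\em regular} if it extends smoothly to all points with
$\ell>0$. These include the points of a straight string with $P'=0$. We
assume neither polynomiality nor a particular mass dimension.

\medskip\noindent{\em Conserved sources.}
A source is conserved if, for each of its indices,
\begin{equation}
\int d^2\xi\,J^{\dots\mu\dots}\,\p_\mu\psi(X)=0 .
\label{cons}
\end{equation}
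Here the integral is over any small embedded skew piece of a free world
sheet, and $\psi$ is any function whose restriction to that piece has
compact support.

The first step is the usual one for matter concentrated on a surface
\cite{VV}. Taking $\psi$ to vanish on the sheet shows that the index $\mu$
is tangential. Doing this for every index gives
\begin{equation}
J^{\mu_1\dots\mu_n}=J^{i_1\dots i_n}\,
\p_{i_1}X^{\mu_1}\cdots\p_{i_n}X^{\mu_n}.
\end{equation}
For general $\psi$, (\ref{cons}) then reads
\begin{equation}
\p_{i_1}\!\left(J^{i_1\dots i_n}\,
\p_{i_2}X^{\mu_2}\cdots\p_{i_n}X^{\mu_n}\right)=0,
\label{div}
\end{equation}
and likewise for the other indices. For $n=1$ this says that $J^i$ is a
conserved world-sheet current. For $n\geq2$, contract $\mu_2$ with a vector
$\nu$ orthogonal to the sheet at the point considered. The result is
\begin{equation}
J^{i_1i_2\dots i_n}\;\nu\cdot\p_{i_1}\p_{i_2}X=0,
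\label{K}
\end{equation}
and the same relation holds for every pair of indices.

For a tensile string in conformal gauge, $\p_+\p_-X=0$, and the normal
parts of $\p_+^2X$ and $\p_-^2X$ are generically independent. Then
(\ref{K}) says that a component with two equal indices vanishes. If
$n\geq3$ every component has two equal indices, so a generic tensile
string has no such source.

For the tensionless string it is $\ddot X$ that vanishes. On a skew
generator
\begin{equation}
P\cdot X''=-P'\cdot X'=-P'\cdot X_0'-\tau\rho^4
\end{equation}
is nonzero except at one point. Elsewhere $P,X',P',X''$ are independent,
so $\nu\cdot P'$ and $\nu\cdot X''$ may be chosen freely. Equation
(\ref{K}) gives
\begin{equation}
J^{\dots\s\dots\s\dots}=0,\qquad
J^{\dots\tau\dots\s\dots}+J^{\dots\s\dots\tau\dots}=0,
\end{equation}
and by continuity this holds at the exceptional point too. There remain
$f=J^{\tau\dots\tau}$ and the components $b_k$ with a single $\s$, in
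position $k$. They obey $b_k+b_l=0$ for $k\neq l$.

If $n\geq3$, all $b_k$ vanish, and (\ref{div}) reduces to $\dot f=0$. If
$n=2$, then $J^{\mu\nu}=fP^\mu P^\nu+b\,\s^{\mu\nu}$. The two conservation
equations are $(\dot f\mp b')P\pm\dot bX'=0$, so that
$\dot f=\dot b=b'=0$. Since $b$ is a local function that is constant on
every solution, it is a number.

It remains to find all local $f$ of weight $2-n$ with $\dot f=0$. Define
\begin{equation}
p=\frac{P}{\rho},\qquad Y=X-\frac{X'\cdot P'}{P'^2}\,P,\qquad
\mathcal D=\rho^{-1}\p_\s .
\end{equation}
Both $p$ and $Y$ have weight zero and are independent of $\tau$. (The curve
$Y$ is the striction curve of the classical theory of ruled surfaces.)
Using (\ref{res}) we can locally arrange that $\rho=1$ and $X=Y+\tau p$.
Evaluating $f$ at $\tau=0$ in this gauge shows that $\rho^{n-2}f$ depends
only on the vectors $\mathcal D^mp$ and $\mathcal D^{m+1}Y$, $m\geq0$.
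Conversely, every invariant function of these vectors has weight zero and
is independent of $\tau$. We have shown:

\medskip\noindent{\bf (A)} {\em The conserved sources of rank $n\geq2$ are
precisely}
\begin{equation}
J^{\mu_1\dots\mu_n}=\mathcal F\,\rho^{2-n}P^{\mu_1}\cdots P^{\mu_n}
+\delta_{n,2}\,b\,\s^{\mu_1\mu_2},
\label{A}
\end{equation}
{\em where $b$ is a constant and $\mathcal F$ is a smooth Lorentz invariant
function of finitely many of the vectors $\mathcal D^mp$,
$\mathcal D^{m+1}Y$.}
\medskip

A Fronsdal field of spin $s$ \cite{Fronsdal} has a traceless gauge
parameter and so requires less than (\ref{cons}). We check that this
admits nothing new. Let $J(u)=J^{\mu_1\dots\mu_s}u_{\mu_1}\cdots
u_{\mu_s}$ and $q=u^2$. The field is double traceless, so multiples of
$q^2$ in $J(u)$ do not couple. Gauge invariance means that
$\int d^2\xi\,\p_\mu\psi\;\p J/\p u_\mu=0$ for all complex $u$ with $q=0$.

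At a point of the sheet choose linear coordinates
$(u_1,u_2,u_3,y)$, where $y$ has $D-3\geq1$ components, such that
\begin{equation}
u_1=u\cdot P,\qquad u_2=u\cdot X'/\ell,\qquad q=2u_1u_3+u_2^2+y^2 .
\end{equation}
Functions $\psi$ vanishing on the sheet give $\p_{u_3}J=\p_yJ=0$ on the
cone $q=0$. Where $u_1\neq0$ we may use $q$ as a coordinate in place of
$u_3$, and these conditions become $J=J_0(u_1,u_2)+O(q^2)$, with $J_0$ a
Laurent polynomial. Evaluation at the points $u_3=0$,
$y=(iu_2,0,\dots,0)$ of the cone shows that $J_0$ is a polynomial. As $q$
and $u_1$ are coprime, $q^2$ divides $J-J_0$, and we may replace $J$ by the
tangential tensor $J_0$. Its divergence (\ref{div}), contracted with $u$'s,
vanishes on the cone and is therefore a multiple of $q$. It is also at most
linear in $y$, so it is zero. Thus $J_0$ obeys (\ref{cons}).

The simplest choice in (\ref{A}), $\mathcal F=1$ and $b=0$, makes sense for
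every spin $s\geq0$. It is defined on the whole world sheet, caustics
included, whenever $\rho>0$ around the string. This says that the direction
of motion traces an immersed curve on $S^{D-2}$, a generic condition that
is preserved in time. The sources are conserved and traceless, so the gauge
and trace terms of the propagator \cite{Fronsdal} drop out. Up to
normalization, the lowest order exchange is
\begin{equation}
R^{(s)}_{ab}=\lambda_s^2\,(\rho_a\rho_b)^{2-s}\,(P_a\cdot P_b)^s\,G .
\label{Rs}
\end{equation}
For $s\geq1$ the string carries the conserved charge
\begin{equation}
Q^{\mu_1\dots\mu_{s-1}}=\oint d\s\,(P'^2)^{(2-s)/4}\,
P^{\mu_1}\cdots P^{\mu_{s-1}},\qquad Q^{0\dots0}>0 .
\label{Q}
\end{equation}
These interactions are therefore not couplings to gauge invariant field
strengths, which carry no charge. Nor do they come from redefining the
world-sheet fields, which gives terms that vanish on free solutions.

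In \cite{JL} the interaction is required to be independent of the auxiliary
field. On a given free world sheet that field determines only the
normalization of $P$, so the requirement is that $J\to hJ$ under
$P\to h(\s)P$ at fixed points of the sheet. It can be met for every spin.
Indeed $\rho\to h^{1/2}\rho$ while $Y$ is unchanged, so
$\mathcal F=((\mathcal DY)^2)^{s/2}$ has the desired effect.

\medskip\noindent{\em Regular sources.}
To impose regularity we write the metric as $-2dX^+dX^-+d\bX^2$ and use
(\ref{res}) to set $X^+=\tau$. Then
\begin{equation}
\bX=\bX_0(\s)+\tau\bv(\s),\qquad \dot X^-=\tfrac12\bv^2,\qquad
X^{-\prime}=\bv\cdot\bX' .
\label{lc}
\end{equation}
Locally $\bX_0$ and $\bv$ are unconstrained, and $\ell=|\bX'|$,
$\rho^2=|\bv'|$. Let $f$ be the component of a regular source of rank $r$
with all indices $+$. It is a smooth function of
$\bX',\bX'',\dots;\bv,\bv',\dots$ for $\bX'\neq0$. It is invariant under
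$O(D-2)$ and under the null rotations that shift $\bv$ by a constant.

A boost in the $X^\pm$ plane, followed by a return to the gauge
$X^+=\tau$, replaces $\bX(\tau,\s)$ by
$\bX(\varepsilon\tau,\varepsilon\s)$. Covariance therefore gives
\begin{equation}
f(\varepsilon\bX',\varepsilon^2\bX'',\dots;\,
\varepsilon\bv,\varepsilon^2\bv',\dots)=\varepsilon^{d}f,
\qquad d=2-r .
\label{hom}
\end{equation}
We call $d$ the degree. Choosing $\varepsilon=1/\tau$, we find along any
generator with $\bv'\neq0$ that, as $\tau\to\infty$,
\begin{align}
f(\tau,\s)&=\tau^{d}f\big(\bv'+\varepsilon\bX_0',\;
\varepsilon\bv''+\varepsilon^2\bX_0'',\dots;\;
\varepsilon\bv,\;\varepsilon^2\bv',\dots\big)\nonumber\\
&=\tau^{d}\big[f(\bv',0,\dots;0,\dots)+O(1/\tau)\big].
\label{late}
\end{align}
Thus the late-time behaviour of a regular source is fixed by its value on a
straight string. This is a counterpart of the ``freezing out'' of null
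strings noted in \cite{Fursaev}.

For the source (\ref{A}), $f=\mathcal F\rho^{2-n}$ is independent of $\tau$
and has degree $2-n$. If $n\geq3$, (\ref{late}) forces $f=0$. If $n=2$, it
gives $f=f(\bv',0,\dots)$. This is rotation invariant and of degree zero,
and hence a constant.

The same estimate controls vector sources, and sources with space-time
derivatives. Let
\begin{equation}
j^{\mu_1\dots\mu_s}=\sum_{m=0}^{M}\p_{\nu_1}\cdots\p_{\nu_m}\int d^2\xi\,
J_m^{\mu_1\dots\mu_s\nu_1\dots\nu_m}\,\delta^D(x-X)
\label{multi}
\end{equation}
be symmetric and conserved in Fronsdal's sense, with every $J_m$ regular.
Take a closed string with $\rho>0$, and any light-cone frame in which
$P^+>0$ around it. For large $\tau$ we have $\ell>0$ everywhere. The charge
crossing $x^+=\tau$ is then independent of $\tau$ and equals
\begin{equation}
Q^{+\dots+}=\oint d\s\,f,\qquad f=\sum_m\p_\tau^mJ_m^{+\dots+},
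\end{equation}
where $f$ has degree $2-s$. For $s\geq3$ it vanishes by (\ref{late}). This
holds for an open set of null directions, so the whole traceless charge
tensor vanishes. For $s=1$ we expand the first line of (\ref{late}) to
first order in $\varepsilon$. Since $f$ is $O(D-2)$ invariant and does not
contain undifferentiated $\bv$, we get
\begin{equation}
f=c_1|\bX_0'+\tau\bv'|+c_2\,\frac{\bv'\cdot\bv''}{\bv'^2}+O(1/\tau)
\end{equation}
with constants $c_1,c_2$. Conservation of $Q$ requires $c_1=0$. The second
term is a total derivative, so $Q=0$. We conclude:

\medskip\noindent{\bf (B)} {\em The only regular conserved sources of rank
$n\geq2$ are the constant linear combinations of $P^\mu P^\nu$ and
$\s^{\mu\nu}$. Even with space-time derivatives as in (\ref{multi}), a
regular coupling of spin $s=1$ or $s\geq3$ gives a closed string with
$\rho>0$ no charge $Q^{\mu_1\dots\mu_{s-1}}$.}
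\medskip

Regular graviton exchange is thus the case $s=2$ of (\ref{Rs}), and it
necessarily depends on the auxiliary field. The expression proposed for it
in \cite{JL} has another meaning. On a null sheet
$\s^{\mu\alpha}\s^\nu{}_\alpha=\ell^2P^\mu P^\nu$, so that expression is
\begin{equation}
\sqrt{\s_a^{\mu\alpha}\s^\nu_{a\,\alpha}\,
\s_{b\,\mu\beta}\s_{b\,\nu}{}^{\beta}}\;G
=-(\ell_aP_a)\cdot(\ell_bP_b)\,G .
\label{JLG}
\end{equation}
It couples two vector currents $\ell P^\mu$. These are not conserved: their
divergence is the scalar source $\dot\ell$.

\medskip\noindent{\em Scalar sources.}
The source $\dot\ell$ is regular and independent of the auxiliary field. We
now show that every scalar source $J$ with these two properties is a
multiple of it.

Independence of the auxiliary field means that $J\,d\tau\,d\s$ is invariant
under (\ref{res}) even when the coefficient of $\tau$ is an arbitrary
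positive function of $\s$. We may therefore reparametrize $\s$ freely in
the gauge (\ref{lc}), and we may compensate a boost by rescaling $\tau$
alone. The latter operation shows that $J\to\varepsilon J$ when
$\bv(\s)\to\varepsilon\bv(\s)$ at fixed $\bX(\s)$. A function that is
homogeneous of degree one and smooth at the origin is linear. Together
with invariance under constant shifts of $\bv$, this gives
\begin{equation}
J=\sum_{j\geq1}A_j(\bX',\bX'',\dots)\cdot\bv^{(j)} ,
\end{equation}
where $\bv^{(j)}=\p_\s^j\bv$. For $i,j\geq1$ define the bilinear forms
\begin{equation}
g_{ij}(a,b)=a^Ib^K\,\frac{\p A_j^K}{\p X^{(i+1)I}} .
\end{equation}
Suppose there is an $N\geq2$ such that $A_N$, or some $g_{ij}$ with
$i+j=N$, is not identically zero. Take the largest such $N$. We derive a
contradiction.

Consider the null rotations $\delta X^+=\beta\cdot\bX$,
$\delta\bX=\beta X^-$. After restoring $X^+=\tau$ they act as
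\begin{equation}
\delta\bX=\beta X^--(\beta\cdot\bX)\bv,\qquad
\delta\bv=\tfrac12\beta\,\bv^2-(\beta\cdot\bv)\bv,
\end{equation}
and covariance requires $\delta J=-\p_\tau[(\beta\cdot\bX)J]$. We may work
at a point where $X=0$, $\bv=0$ and $e=\bX'$ is a unit vector. There
$\delta J=0$, and by (\ref{lc})
\begin{equation}
\delta\bX^{(i+1)}=T_i\bv^{(i)}+\text{lower derivatives of }\bv,\qquad
T_ia=(e\cdot a)\beta-(i+1)(e\cdot\beta)a .
\end{equation}
Collect the terms of $\delta J$ that are bilinear in $a=\bv^{(i)}$ and
$b=\bv^{(j)}$ with $i+j=N$, polarizing if $i=j$. By the choice of $N$, the
lower derivatives do not contribute, and we obtain
\begin{equation}
g_{ij}(T_ia,b)+g_{ji}(T_jb,a)
+C\,A_N\cdot\big[(a\cdot b)\beta-(\beta\cdot a)b-(\beta\cdot b)a\big]=0,
\label{top}
\end{equation}
where $C=\binom Ni$. Let $u$ and $u'$ be unit vectors orthogonal to $e$.
Three choices of $(\beta,a,b)$ in (\ref{top}) give, in turn,
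\begin{align}
(u,u,u):&\quad A_N\cdot u=0,\nonumber\\
(u,e,u):&\quad g_{ij}(u,u)=C\,A_N\cdot e,\\
(e,u,u):&\quad (i+1)\,g_{ij}(u,u)+(j+1)\,g_{ji}(u,u)=C\,A_N\cdot e .
\nonumber
\end{align}
The second relation also holds with $i$ and $j$ exchanged. The third then
becomes $(N+1)A_N\cdot e=0$. Hence $A_N=0$.

Next use the reparametrizations $\delta\bX=\zeta\bX'$,
$\delta\bv=\zeta\bv'$, under which $\delta J=(\zeta J)'$. The coefficient
of $\zeta^{(i+1)}\bv^{(j)}$ gives
$g_{ij}(e,b)=-\binom N{i+1}A_N\cdot b=0$. The choices $(u,e,u')$ and
$(e,u,e)$ in (\ref{top}) now give $g_{ij}(u,u')=0$ and $g_{ij}(u,e)=0$. So
all $g_{ij}$ with $i+j=N$ vanish as well, which is the contradiction.

We are left with $J=A_1(\bX')\cdot\bv'$. Rescalings of $\s$ and $O(D-2)$
covariance force $A_1$ to be a constant times $\bX'/|\bX'|$. Thus $J$ is a
constant times $\dot\ell$.

This source can be coupled exactly. The metric of a null sheet is the
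square of a one-form, $\gamma_{ij}=\vartheta_i\vartheta_j$, with
$\vartheta=\ell\,d\s$ and $d\vartheta=\dot\ell\,d\tau\wedge d\s$. We impose
this form of the metric with a symmetric tensor density $\Lambda^{ij}$, a
device familiar from the rigid string \cite{Polyakov}, and take
\begin{equation}
S=\int d^2\xi\,\Big[\tfrac12\Lambda^{ij}(\gamma_{ij}-\vartheta_i\vartheta_j)
+\lambda\,\phi(X)\,\e^{ij}\p_i\vartheta_j\Big].
\label{exact}
\end{equation}
This is invariant off shell under orientation preserving diffeomorphisms.
Its field equations are
\begin{gather}
\gamma_{ij}=\vartheta_i\vartheta_j,\qquad
\Lambda^{ij}\vartheta_j=\lambda\,\e^{ij}\p_j\phi,\nonumber\\
\p_i(\Lambda^{ij}\p_jX_\mu)=\lambda\,\p_\mu\phi\;\e^{ij}\p_i\vartheta_j .
\label{eom}
\end{gather}
For $\lambda=0$ and $\vartheta\neq0$, the second equation gives
$\Lambda^{ij}=V^iV^j$ on the branch of positive energy, and we recover the
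equations of (\ref{free}). For every $\lambda$, the first equation gives
$\det\gamma=0$, which is the condition for tensionlessness used in
\cite{JL}. The same is true if the last term of (\ref{exact}) is replaced
by the direct interaction
\begin{equation}
R^\phi_{ab}=\lambda^2\,(\e^{ij}\p_i\vartheta_j)_a\,
(\e^{kl}\p_k\vartheta_l)_b\;G ,
\label{Rphi}
\end{equation}
since this does not contain the multipliers.

To see that the coupling has an effect, let $\phi=\phi(X^0)$ be arbitrary
and consider the ring
\begin{gather}
X=\big(\tau,\,r(\tau)\cos\s,\,r(\tau)\sin\s,\,z(\tau),\,0,\dots\big),
\nonumber\\
\vartheta=r\,d\s,\qquad
\Lambda^{ij}={\rm diag}\big(E,\,-\lambda\dot\phi/r\big).
\end{gather}
The equations (\ref{eom}) reduce to $\dot r^2+\dot z^2=1$,
$\p_\tau(E\dot r)=-\lambda\dot\phi$, $\p_\tau(E\dot z)=0$ and
$\dot E=-\lambda\dot\phi\,\dot r$. As long as $r>0$, they are solved by
\begin{equation}
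E\dot r=k_r-\lambda\phi,\qquad E\dot z=k_z,\qquad
E=\sqrt{(k_r-\lambda\phi)^2+k_z^2},
\end{equation}
with constants $k_r$ and $k_z\neq0$. The generators bend, and $\dot r$ is a
strictly decreasing function of $\lambda\phi$. A pulse $\lambda\phi\geq0$
of finite duration therefore leaves the ring permanently displaced from its
free world sheet. No field redefinition that is the identity outside the
pulse can undo this. We have shown:

\medskip\noindent{\bf (C)} {\em Up to normalization, $\dot\ell$ is the only
regular scalar source that is independent of the auxiliary field. It has
the exact completion (\ref{exact}), which keeps the world sheet null and
changes the motion of the string.}

\section{Conclusions}

To lowest order in the coupling, tensionless strings can exchange massless
fields of every integer spin. The contrast with tensile strings comes from
(\ref{K}): a free null sheet is ruled by straight lines, and a generic
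tensile sheet is not. The price is that the new gauge field sources are not
smooth where $P'^2=0$, and (B) shows that this cannot be avoided. Among
sources of rank at least two, regularity leaves exactly the $G_{\mu\nu}$
and $B_{\mu\nu}$ terms of the $\s$-model written down in \cite{JL}.

It remains true, as argued there, that a scalar entering as the conformal
factor of $G_{\mu\nu}$ can be absorbed in $V^i$. The scalar in
(\ref{exact}) enters differently. As with the Fradkin--Tseytlin term
\cite{FT}, its constant mode multiplies a total derivative. Unlike that
term, $\dot\ell$ is odd under time reversal, although the exchange
(\ref{Rphi}) is even. The source does not fade with time, since
$\dot\ell\to\pm\rho^2$ as $\tau\to\pm\infty$ on a free string. On null
sheets, and up to total derivatives, (\ref{Rphi}) equals
\begin{equation}
\lambda^2\,\ell_a\dot X_a^\mu\;\ell_b\dot X_b^\nu\,
\frac{\p^2G}{\p X_a^\mu\,\p X_b^\nu},
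\end{equation}
which depends on world-sheet derivatives only through the tangent
bivectors. It escaped the argument of \cite{JL} because $G$ is
differentiated and the coupling has a different dimension from the one
assumed there. In $D=4$, $\lambda$ is dimensionless.

Our results have the following limits. We claim no completion of the new
gauge field exchanges (\ref{Rs}) beyond lowest order, and for $s\geq3$
Weinberg's soft theorem \cite{Weinberg} suggests that none exists in flat
space. We have not studied the initial value problem for (\ref{eom}), where
the stress $\Lambda^{\s\s}$ can have either sign. Open strings and parity
violating sources have not been treated.

\end{document}
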